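\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\sm}{\setminus}
\newcommand{\mfl}{\ensuremath{\mathsf{MFL}}}
\newcommand{\swin}{\mathsf{in}}
\newcommand{\swout}{\mathsf{out}}
\newcommand{\price}{\mathsf{price}}

\begin{document}

\title{A Short Analysis of Local Search for Mobile Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\em mobile facility location} (\mfl), facilities are relocated in a metric space so as
to minimize the cost of moving them plus the cost of connecting clients to them. Ahmadian,
Friggstad and Swamy proved that local search with swaps of $p$ locations has approximation
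ratio $3+O\bigl(\sqrt{\log\log p/\log p}\bigr)$, even when the facilities have weights.

We give a short, self-contained proof of this theorem, weights included. The proof also
improves the ratio to $3+O(1/\sqrt p)$, so that swaps of size $O(1/\epsilon^2)$ suffice for
a $(3+\epsilon)$-approximation. It partitions the facilities once, using a depth-first
order, and adds up one inequality for each part.
\end{abstract}

\section{Introduction}
Local search is a standard tool for facility-location problems, and for the $k$-median
problem its analysis fits in a few pages~\cite{Arya,GT}. This paper gives an analysis of
similar length for {\em mobile facility location} (\mfl), a generalization of $k$-median
that originates in~\cite{Demaine,FS}.

An instance consists of a finite metric space $(V,c)$, clients $\D\subseteq V$ with demands
$d_j\ge0$, and $k$ facilities $\F\subseteq V$ with weights $w_i\ge0$. We identify each
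facility with its initial location. A solution picks a destination $s_i\in V$ for every
$i\in\F$. Writing $S$ for the set of destinations and $c(j,S)$ for the distance from $j$ to
$S$, its cost is
\[
\sum_{i\in\F}w_i\,c(i,s_i)+\sum_{j\in\D}d_j\,c(j,S).
\]
The two sums are the {\em movement cost} and the {\em assignment cost}. The main theorem of
Ahmadian, Friggstad and Swamy~\cite[Theorems 4.1 and 5.4]{AFS} says that if $S$ cannot be
improved by exchanging at most $p$ destinations, then its cost is at most
$3+O\bigl(\sqrt{\log\log p/\log p}\bigr)$ times the optimum.

\paragraph{Our results.}
We prove this theorem for the same algorithm, with arbitrary weights and demands, and with
the better ratio $3+O(1/\sqrt p)$ (Section~\ref{sec:main}). The swap size needed for a
$(3+\epsilon)$-approximation thus drops from $(1/\epsilon)^{O(1/\epsilon^2)}$ to
$O(1/\epsilon^2)$. The constant 3 is best possible for this algorithm~\cite{AFS,Arya}. Our
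proof consists of three lemmas and relies on no outside result.

The proof in~\cite{AFS} shows a little more than its theorem states: the optimal movement
cost is charged only $1+o(1)$ times. Section~\ref{sec:fine}, which is not needed for the
main theorem, recovers this refinement with the original dependence on $p$.

\paragraph{Our techniques.}
Let facility $i$ go to $s_i$ in a local optimum and to $o_i$ in a global one, and draw an
arc from $i$ to the facility whose local destination is nearest to $o_i$. Suppose a small
set $A$ of facilities has no entering arc. We can then move each $i\in A$ to $o_i$ and argue
exactly as for $k$-median. If an arc enters $A$ at $h$, closing $s_h$ may strand some
clients. We avoid this by shifting facilities along a path that ends at $h$, which refills
$s_h$ and vacates the start of the path instead. The task is therefore to cut the digraph
into small pieces whose entry points can be refilled cheaply.

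Several ingredients come from~\cite{AFS}: the digraph, the use of shifts to refill a
location, the comparison of demand with facility weight, and the treatment of stranded
clients, whose cost is made small by a choice of offset. Our rule for reassigning clients is
that of Gupta and Tangwongsan~\cite{GT}.

The simplification comes from where we cut. In~\cite{AFS} the digraph is explored to a
bounded depth. High-degree nodes need randomized moves, short and long cycles are handled
separately, and the resulting subtrees are combined into four types of swaps. We instead
mark every $m$-th node that is cheap to vacate, in depth-first order, and cut at the marks
and wherever walks from the marks merge. Every piece then has at most one entry point and
needs only $O(m)$ swaps, whatever the degrees and cycle lengths are. Also, large demand gets
special treatment only at nodes of indegree one, where a single swap handles it. As a result,
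moves for different pieces never have to be combined.

\paragraph{Related work.}
Demaine et al.~\cite{Demaine} posed \mfl\ among other movement problems, and Friggstad and
Salavatipour~\cite{FS} obtained an 8-approximation for unit weights by LP rounding. As
reported in~\cite{AFS}, Halper~\cite{Halper} studied the local-search algorithm
experimentally. Deng, Li and Rabani~\cite{DLR} quote the bound of~\cite{AFS} as the best
known for the weighted problem, and we are not aware of a simpler proof of it or of a better
dependence on $p$. A constant ratio for $p=1$ is proved in~\cite{AFS} by a separate argument,
which we do not revisit.

For $k$-median, Arya et al.~\cite{Arya} proved the ratio $3+2/p$, and their proof was
simplified in~\cite{GT}. Friggstad and Zhang~\cite{FZ} proved the ratio $5+O(1/\sqrt p)$ for
red-blue median. Splitting a tree into small pieces with at most two boundary nodes is a
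well-known device, used for instance in parallel tree contraction~\cite{GMT}. On a tree, our
cut nodes form the least-common-ancestor closure of the marks (see, e.g.,~\cite{FLMS}).

\section{The local-search algorithm}\label{sec:alg}
For a set $S$ of $k$ locations, let $\mfl(S)$ be the cost of the best solution with
destination set $S$. It is computed by a minimum-cost perfect matching between $\F$ and $S$.
The algorithm replaces $S$ by a cheaper $k$-set $S'$ with $|S\sm S'|\le p$ for as long as one
exists, and so ends at a {\em local optimum}. A step may rematch any number of facilities.

We use local optimality in the following form.
\begin{quote}
$(*)$\quad Every solution that leaves at most $p$ locations of $S$ unoccupied costs at least
$\mfl(S)$.
\end{quote}
This holds even if some destinations coincide. Indeed, if two facilities share a destination,
then one of them is away from its initial location, and we can send it back there. This
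vacates no location and does not increase the cost. After at most $k$ such steps the
destinations are distinct.

\section{Analysis leading to a 3-approximation}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $p\ge54$, $m=\lfloor p/6\rfloor$ and $t=\sqrt{m/8}$. Every local optimum costs at most
$3+\frac{5}{t-1}=3+O(1/\sqrt p)$ times the optimum.
\end{theorem}

\paragraph{Notation and preliminaries.}
Let $s_i$ be the destination of facility $i$ in the local optimum $S$, and $o_i$ its
destination in a global optimum $O$. Put $f_i=w_ic(i,s_i)$, $f^*_i=w_ic(i,o_i)$, $c_j=c(j,S)$
and $c^*_j=c(j,O)$. Let $F,C$ be the movement and assignment costs of $S$, and $F^*,C^*$
those of $O$. Let $D_i$ and $D^*_i$ be the sets of clients served by facility $i$ in $S$ and
in $O$, and let $n_i$ be the total demand of $D^*_i$. Ties are broken arbitrarily throughout.

Define $\pi(i)\in\F$ so that $s_{\pi(i)}$ is the location of $S$ nearest to $o_i$, and put
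$\delta_i=c(o_i,s_{\pi(i)})$ and $\ell_i=c(o_i,s_i)$. This choice and the triangle inequality
give
\begin{equation}\label{eq:basic}
\delta_i\le\ell_i,\qquad w_i\ell_i\le f_i+f^*_i,\qquad
\delta_i\le c_j+c^*_j\quad\text{for all }j\in D^*_i.
\end{equation}
The charges for swapping in $o_i$ and for swapping out $s_i$ are
\[
\swin(i)=\sum_{j\in D^*_i}d_j(c^*_j-c_j),\qquad \swout(i)=\sum_{j\in D_i}2d_jc^*_j.
\]
We extend these, and the charges and prices defined later, to sets by summation.

\begin{lemma}\label{lem:clients}
Let $X,Y\subseteq\F$, and let $S'\neq\emptyset$ contain $s_i$ for all $i\notin X$ and $o_i$
for all $i\in Y$. Replacing $S$ by $S'$ increases the assignment cost by at most
\[
\swin(Y)+\swout(X)+\sum_{i\notin Y}n_i\,c(s_{\pi(i)},S').
\]
\end{lemma}

\begin{proof}
Consider a client $j\in D^*_i$. If $i\in Y$, then $c(j,S')\le c^*_j$. If $i\notin Y$ and the
facility serving $j$ in $S$ is not in $X$, then $c(j,S')\le c_j$. In the remaining case,
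\eqref{eq:basic} gives
\[
c(j,S')\le c^*_j+\delta_i+c(s_{\pi(i)},S')\le c_j+2c^*_j+c(s_{\pi(i)},S').
\]
Multiply by $d_j$ and sum over the clients.
\end{proof}

\subsection{The test swaps}
Let $H$ be the digraph on $\F$ with arcs $(i,\pi(i))$. A loop counts as a cycle and
contributes to the indegree of its node. We call a node $v$
\begin{itemize}\itemsep0pt
\item {\em branching} if its indegree is at least 2;
\item {\em heavy} if it has exactly one entering arc $(i,v)$, and $n_i>t(w_i+w_v)$;
\item {\em light} otherwise.
\end{itemize}
The charge for vacating a light node $u$ is $q(u)=\swout(u)$ if no arc enters $u$, and
$q(u)=\swout(u)+2t(w_i\ell_i+w_u\ell_u)$ if the arc $(i,u)$ does. Each facility occurs at
most once as $i$ and once as $u$ here, so by \eqref{eq:basic},
\begin{equation}\label{eq:Q}
Q:=\sum_{u\text{ light}}q(u)\le 2C^*+4t(F+F^*).
\end{equation}

A {\em supply path} is a simple directed path $P$ in $H$ from a light node $u$ to a non-heavy
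node $h$. It may consist of the single node $u=h$. Its price is
\[
\price(P)=q(u)+\sum_{i\in P\sm\{h\}}2f^*_i.
\]
Finally, put $a(i)=f^*_i-f_i+\swin(i)+\swout(i)+n_i\delta_i/t$. Since
$\sum_in_i\delta_i\le C+C^*$ by \eqref{eq:basic}, we have
\begin{equation}\label{eq:a}
a(\F)\le F^*+3C^*-(F+C)+\frac{C+C^*}{t}.
\end{equation}
Our goal is thus a lower bound on $a(\F)$, which we obtain piece by piece.

\begin{lemma}\label{lem:swap}
Let $A\subseteq\F$ contain at most $p$ non-heavy nodes. Let $\Pc$ be a set of node-disjoint
supply paths, each meeting $A$ exactly in its last node. If every arc entering $A$ from
outside ends at one of these last nodes, then $0\le a(A)+\price(\Pc)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of heavy nodes of $A$, and $B^-$ the set of their in-neighbors. Then $\pi$
is a bijection from $B^-$ to $B$. No supply path ends at a heavy node, so $B^-\subseteq A$.
Consider the following move.
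\begin{itemize}\itemsep0pt
\item Each $i\in Y:=A\sm B^-$ goes to $o_i$. Its movement cost changes by $f^*_i-f_i$.
\item Each $i\in B^-$ goes to $s_{\pi(i)}$. The change is at most $f^*_i-f_i+w_i\delta_i$.
\item Each non-last node $i$ of a path in $\Pc$ goes to $s_{\pi(i)}$. The change is again at
most $f^*_i-f_i+w_i\delta_i$, which is at most $2f^*_i$ by \eqref{eq:basic}.
\end{itemize}
All other facilities keep their destinations. Let $S'$ be the new destination set. Obtain $X$
from $A\sm B$ by replacing the last node of each path with its first node. Then $s_v\in S'$
for every $v\notin X$, and $|X|\le p$. So both $(*)$ and Lemma~\ref{lem:clients} apply.

A term in the last sum of Lemma~\ref{lem:clients} vanishes unless $i\notin Y$ and
$u:=\pi(i)\in X$. In that case $u$ is the first node of a path, because every other node of
$X$ has all its in-neighbors in $Y$. In particular, $u$ is light. Every facility $v$ ends at
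$s_v$, $o_v$ or $s_{\pi(v)}$, so $c(o_v,S')\le\ell_v$. Going from $s_u$ to $S'$ through $o_i$
or through $o_u$, we get
\[
n_i\,c(s_u,S')\le t(w_i+w_u)\cdot2\min\{\ell_i,\ell_u\}\le2t(w_i\ell_i+w_u\ell_u).
\]
Thus $q(u)$ pays for this term together with $\swout(u)$, and $(*)$ yields
\begin{equation}\label{eq:big}
0\le\sum_{i\in A}(f^*_i-f_i)+\sum_{i\in B^-}w_i\delta_i
+\swin(A\sm B^-)+\swout(A\sm B)+\price(\Pc).
\end{equation}

Next, for each $i\in B^-$, start again from $S$ and move only the facility $v=\pi(i)$, from
$s_v$ to $o_i$. Apply Lemma~\ref{lem:clients} with $X=\{v\}$ and $Y=\{i\}$. Its last sum
vanishes because $i$ is the only in-neighbor of $v$. Hence
\begin{equation}\label{eq:single}
0\le w_v\delta_i+\swin(i)+\swout(v).
\end{equation}
Add all the inequalities \eqref{eq:single} to \eqref{eq:big}. The lemma follows, since
$(w_i+w_v)\delta_i\le n_i\delta_i/t$ when $v$ is heavy.
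\end{proof}

\subsection{Partitioning the facilities}
To {\em cut} a node is to delete all arcs entering it. The {\em pieces} are the weakly
connected components that remain after some nodes of $H$ are cut. Node types and supply paths
always refer to $H$ itself.

\begin{lemma}\label{lem:cut}
We can cut a set of non-heavy nodes so that
\begin{enumerate}\itemsep0pt
\item[(i)] each piece contains at most one cut node;
\item[(ii)] each piece contains at most $6m$ non-heavy nodes;
\item[(iii)] each cut node $h$ is the end of a supply path $P_h$ that meets the piece of $h$
only in $h$, and these paths have total price at most $2F^*+2Q/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
All outdegrees in $H$ are 1, so each component of $H$ has exactly one cycle. Ignoring one arc
of each cycle gives a rooted forest, with arcs pointing from child to parent. List its nodes
in depth-first order, so that each node's subtree is an interval of the list. Number the light
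nodes consecutively in this order and group them by residue modulo $m$. One of the $m$ groups,
say $U$ (possibly empty), has $q(U)\le Q/m$.

Let $R\supseteq U$ be the set of nodes reachable from $U$ in $H$. Call a node a {\em hub} if
it has at least two in-neighbors in $R$. We cut the nodes of $U$ and the hubs.

\smallskip\noindent(i)
Suppose a piece has two cut nodes. Since outdegrees are at most 1, the forward walks from
them within the piece must merge. They merge at an uncut node, because cut nodes have no
entering arcs. But both walks lie in $R$, so this node is a hub, a contradiction.

\smallskip\noindent(ii)
Consider a piece, and let $h$ be its cut node if it has one. The piece has at most one ignored
arc, so it consists of at most two connected parts of the forest. Each part contains all
children of its nodes, except for the children of $h$. A part without $h$ is therefore a full
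subtree. A part with $h$ becomes, once $h$ is removed, a full subtree minus the subtree of $h$.
So the uncut nodes of the piece form at most three intervals. These avoid $U$, so each has at
most $m-1$ light nodes.

Hence at most $3m$ nodes of the piece are light or cut, and they include all its nodes of
indegree 0. The average indegree in the piece is at most 1, so at most $3m$ of its nodes have
indegree 2 or more. Every non-heavy node has now been counted.

\smallskip\noindent(iii)
For $h\in U$, let $P_h$ be the single node $h$. At each hub $h$, {\em reserve} one entering
arc that comes from $R$ and is not on a cycle. This is possible because at most one entering
arc is on a cycle. Every node of $R\sm U$ still has an unreserved entering arc from $R$. Form
$P_h$ by extending the reserved arc backwards, along unreserved arcs within $R$, until its
first node is in $U$.

The nodes that can reach the tail of the reserved arc form a tree. This tree does not contain
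$h$ and is attached to the rest of $H$ by that arc alone. So the backward walk terminates,
and, as the arc has been deleted, $P_h$ meets the piece of $h$ only in $h$.

From any non-last node of $P_h$ we can recover $h$ by walking forward through the first
reserved arc. Each node is therefore a non-last node of at most one path. In particular, each
$u\in U$ starts at most one path besides $P_u$. The total price is thus at most $2F^*+2q(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the pieces given by Lemma~\ref{lem:cut}. An arc of $H$ that enters a piece from outside
ends at its cut node $h$. Since $6m\le p$, Lemma~\ref{lem:swap} applies to each piece, with
$\Pc=\{P_h\}$, or with $\Pc=\emptyset$ if there is no cut node. Summing over the pieces gives
$0\le a(\F)+2F^*+2Q/m$. By \eqref{eq:Q}, \eqref{eq:a} and $m=8t^2$,
\[
F+C\le3F^*+3C^*+\frac{C+C^*}{t}+\frac{F+F^*}{t}+\frac{C^*}{2t^2}.
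\]
As $t>1$, this implies $(t-1)(F+C)\le(3t+2)(F^*+C^*)$, which is the claimed bound.
\end{proof}

\begin{remark}
The proof applies $(*)$ at most $2k$ times, each time with coefficient 1. Suppose we stop the
algorithm once no step saves more than an $\epsilon/(2k)$ fraction of the current cost. For
fixed $p$ and $\epsilon$ it then runs in polynomial time, and the right-hand side of the last
display grows by at most $\epsilon(F+C)$. Taking $p=\Theta(1/\epsilon^2)$ gives a
$(3+O(\epsilon))$-approximation algorithm.
\end{remark}

\section{A finer bound on the movement cost}\label{sec:fine}
Two of the three copies of $F^*$ above pay for supply paths. With much larger swaps we can
cut by depth, as in~\cite{AFS}, and make this payment negligible. Note that \eqref{eq:Q},
\eqref{eq:a} and Lemma~\ref{lem:swap} hold for every value of the threshold $t>0$.

\begin{theorem}
If $t\ge2$ is an integer and $p\ge t^{2t^2}$, then every local optimum satisfies
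\[
F+C\le F^*+3C^*+\frac{12}{t}\,(F+C+F^*+C^*).
\]
\end{theorem}

\begin{proof}
At each node of indegree $d\ge2$, reserve $d-1$ entering arcs that are not on a cycle. Extend
each of them backwards along unreserved arcs to a node of indegree 0. As in
Lemma~\ref{lem:cut}(iii), no two of these supply paths share a non-last node, so their total
price is at most $2F^*+2C^*$. For a branching node $h$, let $P_h$ be the cheapest of those
ending at $h$. For a light node $h$, let $P_h$ be the single node $h$. Call $\price(P_h)$ the
price of $h$. The non-heavy nodes have total price at most $Q':=Q+2F^*+2C^*$. We cut in three
rounds.
\begin{enumerate}\itemsep0pt
\item Cut all nodes of indegree more than $t$. Each chose the cheapest of at least $t$ paths,
so their total price is at most $(2F^*+2C^*)/t$.
\item On each surviving cycle with more than $t^2$ non-heavy nodes, cut the cheapest of these
nodes. The total price is at most $Q'/t^2$.
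\item Root each remaining component at a node reachable from all its nodes. The {\em level} of
a node is the number of non-heavy nodes on its path to the root, both ends included. Group the
non-heavy nodes of level more than $t^2$ by level modulo $t^2$, and cut the cheapest of the
$t^2$ groups. Its price is at most $Q'/t^2$.
\end{enumerate}
Round 3 cuts no node of a surviving cycle, so the arcs leaving the roots may be ignored
without changing the pieces. Each piece is then a rooted tree in which heavy nodes have at most
one child, other nodes have at most $t$ children, and each directed path has at most $2t^2$
non-heavy nodes. It therefore has at most $t^{2t^2}\le p$ non-heavy nodes.

As before, the path $P_h$ of a cut node $h$ meets the piece of $h$ only in $h$. The paths
belonging to one piece are thus node-disjoint. Summing Lemma~\ref{lem:swap} over the pieces
gives $0\le a(\F)+(2F^*+2C^*)/t+2Q'/t^2$, and the theorem follows from \eqref{eq:Q} and
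\eqref{eq:a}.
\end{proof}

\end{document}
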